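# The elliptic Hall algebra is a quotient of the skein algebra of the punctured torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Samuelson conjectured that the HOMFLYPT skein algebra of the once-punctured torus surjects onto the two-parameter elliptic Hall algebra. We prove this conjecture and determine the kernel, which is generated by two local relations at the puncture. The proof adapts the large-rank separation argument that Ion and Wu used for the stable limit double affine Hecke algebra (DAHA).

## 1. Introduction

### 1.1 The two algebras

Let $\Sigma=T^2\setminus D$, where $T^2=\mathbb R^2/\mathbb Z^2$ and $D$ is a small open disc centred at $0$. Put $\{g\}=s^g-s^{-g}$ and $h=\{1\}$. The skein algebra $\mathrm{Sk}(\Sigma)$ is spanned by isotopy classes of framed oriented links in $\Sigma\times[0,1]$, subject to three relations:

- a positive crossing minus the negative crossing equals $h$ times the oriented smoothing;
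- a positive curl is a factor $v^{-1}$;
- a trivial circle is a factor $\delta=(v^{-1}-v)/h$.

The product is stacking. We use the orientation and stacking conventions of [MS2].

For $0\ne\mathbf x\in\mathbb Z^2=H_1(\Sigma)$, write $\mathbf x=g\mathbf x_0$ with $\mathbf x_0$ primitive and $g=g(\mathbf x)\geq1$. Following [MS1, §2], let $W_{\mathbf x}$ be the simple closed curve of class $\mathbf x_0$ decorated by the power sum

$$\frac{h}{\{g\}}\sum_{i=0}^{g-1}A_{i,g-1-i}.\tag{1}$$

Here $A_{i,j}$ is the closure in the annulus of the braid $\tau_1\cdots\tau_i\tau_{i+1}^{-1}\cdots\tau_{i+j}^{-1}$, and $\tau_i$ is a positive crossing. Each $A_{i,j}$ has one component. For primitive $\mathbf x$, the element $W_{\mathbf x}$ is the curve itself.

The elliptic Hall algebra $\mathcal E_{\sigma,\bar\sigma}$ of Burban and Schiffmann [BS], in the form used in [SV, MS2], has generators $u_{\mathbf x}$ for $0\neq\mathbf x\in\mathbb Z^2$. Collinear generators commute. If $\mathbf x$ is primitive and $0,\mathbf x,\mathbf x+\mathbf y$ span a triangle without interior lattice points, then

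$$[u_{\mathbf y},u_{\mathbf x}]=\operatorname{sign}\det(\mathbf x,\mathbf y)\,\theta_{\mathbf x+\mathbf y}/\kappa_1 .$$

Here $\kappa_i=(1-\sigma^i)(1-\bar\sigma^i)(1-(\sigma\bar\sigma)^{-i})/i$, and $\sum_{i\ge0}\theta_{i\mathbf x_0}z^i=\exp\big(\sum_{i\ge1}\kappa_iu_{i\mathbf x_0}z^i\big)$ for primitive $\mathbf x_0$.

Throughout we put

$$\sigma=c^2,\qquad \bar\sigma=s^{-2},\qquad \alpha=\sigma\bar\sigma,\qquad K=\mathbb C(c,s,v),$$

and regard $\mathcal E=\mathcal E_{\sigma,\bar\sigma}$ as an algebra over $\mathbb C(c,s)$.

### 1.2 The conjecture and previous results

**Conjecture** (Morton–Samuelson [MS2, Conjecture 1.3]). *There is a surjective algebra map $\mathrm{Sk}(\Sigma)\to\mathcal E_{\sigma,\bar\sigma}$ taking the simple closed curve of class $\mathbf x$ to the generator $u_{\mathbf x}$.*

The generator must be normalized by the factor $h$, because two curves that meet once have commutator $\pm h$ times a third curve. Morton and Samuelson also expected the second parameter of $\mathcal E$ to appear in the kernel.

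To my knowledge, the best previous results are the following.

- The skein algebra of the *closed* torus is a one-parameter specialization of $\mathcal E$ [MS1].
- The subalgebra of $\mathrm{Sk}(\Sigma)$ generated by the $W_{\mathbf x}$ with $\mathbf x$ in a half-plane surjects onto the positive half of $\mathcal E$. This was proved in [MS2, §5.4] assuming a second conjecture, which identifies the DAHA with a skein algebra of tangles. Bittmann, Chandler, Mellit and Novarini [BCMN] proved that second conjecture.
- Galashin and Lam [GL] used this construction to attach elements of $\mathcal E$ to monotone links.

These results do not give a map on arbitrary links, do not reach all of $\mathcal E$, and do not describe a kernel.

### 1.3 New results

Let $C$ be a collar of the boundary of $\Sigma$, and let $U=C\times J$ for an interval $J\subset(0,1)$. A *local relation at the puncture* is a linear relation among tangles in $U$, imposed on all links that agree outside $U$. Such relations span a two-sided ideal.

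We use upward strands in $U$, numbered starting from the hole, with the blackboard framing seen from the side. Define:

- $\tau$, the positive crossing of strands 1 and 2;
- $M$, the braid in which strand 1 goes once around the hole, so that it is a positive full twist when the hole is viewed as an upward strand;
- $\partial$, the closure of the one-strand braid $M$, which is a circle around the hole.

**Theorem 1.** *There is a surjective $K$-algebra homomorphism*

$$\mathrm{Sk}_K(\Sigma)\longrightarrow\mathcal E\otimes K,\qquad W_{\mathbf x}\longmapsto\{g(\mathbf x)\}\,u_{\mathbf x},$$

*whose kernel is generated by the local relations*

$$\partial=\sigma\delta,\qquad(\tau-s)(\tau M\tau-\sigma\bar\sigma)(M-\sigma\bar\sigma)=0 .$$

*In particular, the Morton–Samuelson conjecture holds.*

We prove a stronger statement, in which the value of $\partial$ is a free parameter and the specialization $s=1$ is allowed. Let $\Bbbk=\mathbb C(c)$, let $\beta$ be an indeterminate, and put

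$$R_0=\Bbbk\Big[s^{\pm1},v^{\pm1},\beta^{\pm1},\tfrac{v-1}{s-1}\Big],\qquad R=\big(1+(s-1)R_0\big)^{-1}R_0,\qquad R'=R\big[\tfrac1{s-1}\big].$$

Let $\mathcal A$ be the quotient of $\mathrm{Sk}_R(\Sigma)$ by the local relations

$$\partial=c^2\delta+s^{-1}v^{-1}(\beta-c^2),\tag{R0}$$

$$(\tau-s)(\tau M\tau-\alpha)(M-\alpha)=0.\tag{R2}$$

Given a total order on $\mathbb Z^2\setminus0$, an *ordered monomial* is a product whose indices satisfy $\mathbf x_1\le\dots\le\mathbf x_r$, with $r\geq0$.

**Theorem 2.**

1. *For any total order, the ordered monomials in the $W_{\mathbf x}$ form an $R$-basis of $\mathcal A$.*
2. *The assignment $W_{\mathbf x}\mapsto\{g(\mathbf x)\}u_{\mathbf x}$ defines a $\mathbb Z^2$-graded, $SL_2(\mathbb Z)$-equivariant algebra isomorphism $\mathcal A\otimes_RR'\cong\mathcal E\otimes_{\mathbb C(c,s)}R'$.*

### 1.4 Method and credit

Ion and Wu [IW] prove that the standard representation of the stable limit DAHA is faithful. They construct a PBW basis using the degeneration $h=0$ and map the algebra to DAHAs of all large ranks. They then separate basis elements, at lowest order in $h$, by terms spread over many distinct strands. We apply this strategy to closed links.

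The additional ingredients are the relation (R2) and the proof in §4 that it reduces every link to a polynomial in the $W_{\mathbf x}$. Relation (R2) quantizes the condition $\operatorname{rank}(XYX^{-1}Y^{-1}-\alpha)\le1$, which defines the Ruijsenaars–Schneider phase space [FR, O]. Its finite-rank quantizations are studied in [VV, J]. Our parameter $\beta$ interpolates the rank, as in the work of Etingof, Kalinov and Rains on the rational case [EKR].

## 2. Preliminaries

### 2.1 The coefficient ring

The element $s-1$ lies in the Jacobson radical of $R$, and $v\equiv1$ modulo $s-1$. Every polynomial in $\Bbbk[s]$ that is nonzero at $s=1$ is a unit of $R$. Hence $\delta\in R$ and $\mathbb C(c,s)\subset R'$. Also, $h/\{g\}$ is a unit of $R$ congruent to $1/g$ modulo $s-1$.

For $n\ge0$, the substitution $\beta\mapsto c^2s^{2n}$ preserves the set $1+(s-1)R_0$, which does not contain $0$. It therefore defines a homomorphism

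$$\operatorname{ev}_n:R'\to K .$$

A nonzero element of $R'\subset K(\beta)$ is killed by only finitely many $\operatorname{ev}_n$.

### 2.2 Quoted results

Let $n\ge2$ and $q=c^{-2}$. The DAHA $\ddot H_n$ has generators $T_1,\dots,T_{n-1}$ and $X_j^{\pm1},Y_j^{\pm1}$ for $1\le j\le n$. The $T_i$ satisfy the braid relations. The $X_j$ commute with each other, as do the $Y_j$, and $T_i$ commutes with $X_j,Y_j$ for $j\ne i,i+1$. The remaining relations are

$$(T_i-s^{-1})(T_i+s)=0,\qquad X_{i+1}=T_iX_iT_i,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1},$$

$$X_1^{-1}Y_2=Y_2X_1^{-1}T_1^{-2},\qquad Y_1X_1\cdots X_n=qX_1\cdots X_nY_1 .$$

Write $\tau_i=T_i^{-1}$. Let $e$ be the symmetrizing idempotent of the finite Hecke algebra $H_n$, so that $\tau_ie=e\tau_i=se$.

There are automorphisms of $\ddot H_n$ that fix all $T_i$ and act by

$$\rho_1:(X_1,Y_1)\mapsto(X_1Y_1,Y_1),\qquad\rho_2:(X_1,Y_1)\mapsto(X_1,Y_1X_1).$$

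They induce an action of $SL_2(\mathbb Z)$ on $e\ddot H_ne$. As in [SV, §2.2], put

$$P^n_{(0,g)}=e\sum_iY_i^g\,e,\qquad P^n_{\gamma(0,g)}=\gamma\big(P^n_{(0,g)}\big)\qquad(g\ge1,\ \gamma\in SL_2(\mathbb Z)).$$

Let $\mathrm{Sk}_n(T^2,*)$ be the skein algebra over $K$ of framed tangles in $T^2\times[0,1]$ with $n$ inputs at the bottom and $n$ outputs at the top. Closed components are allowed. There is a fixed vertical base string, and a positive crossing with it equals $c^2$ times the negative crossing.

We use five published results.

**(F1)** [BS, §5]. For a suitable total order on $\mathbb Z^2\setminus0$, refining the order by argument, the ordered monomials in the $u_{\mathbf x}$ span $\mathcal E$.

**(F2)** [Ch]. Over $\mathbb C[s^{\pm1},q^{\pm1}]$, the algebra $\ddot H_n$ is free with basis $X^\mu Y^\nu T_w$, where $\mu,\nu\in\mathbb Z^n$ and $w\in S_n$.

**(F3)** [SV, Theorem 3.1], in the normalization of [MS2, §2]. There is an algebra homomorphism $\psi_n:\mathcal E\to e\ddot H_ne$ with $\psi_n(u_{\mathbf x})=P^n_{\mathbf x}/(q^{g(\mathbf x)}-1)$.

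**(F4)** [MS2, §§3–4] and [BCMN, §5]. Interpreting the generators as braids, with $\tau_i$ the positive crossing, gives an isomorphism $\ddot H_n\otimes K\cong\mathrm{Sk}_n(T^2,*)$.

Fill $D\times[0,1]$ with the base string and $n$ vertical strands. By (F4), a link $L$ in $\Sigma\times[0,1]$ then gives an element of $\ddot H_n\otimes K$. This element commutes with $H_n$, because braids inside $D\times[0,1]$ slide past $L$. Multiplying by $e$ gives an algebra homomorphism

$$\phi_n:\mathrm{Sk}_R(\Sigma)\to e\ddot H_ne\otimes K,$$

which acts on scalars by $\operatorname{ev}_n$.

**(F5)** [MS2, §5.2]. For all $\mathbf x\neq0$, we have $(q^{g(\mathbf x)}-1)\,\phi_n(W_{\mathbf x})=\{g(\mathbf x)\}\,P^n_{\mathbf x}$.

Together, (F3) and (F5) give

$$\phi_n(W_{\mathbf x})=\psi_n\big(\{g(\mathbf x)\}u_{\mathbf x}\big).\tag{2}$$

## 3. The relations at the puncture

**Lemma 3.** *The one-strand local relation*

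$$(M-\beta)(M-\alpha)=0\tag{R1}$$

*holds in $\mathcal A$. In particular, locally $M^j\in R+RM$ for every $j\in\mathbb Z$.*

*Proof.* Let $\operatorname{cl}$ denote closing the last strand on the side away from the hole. This operation commutes with multiplication on either side by tangles on the other strands.

We have $\operatorname{cl}(1)=\delta$ and $\operatorname{cl}(\tau)=v^{-1}$. In $\operatorname{cl}(\tau M\tau^{-1})$, the closed loop can be pulled off the open strand by a second Reidemeister move, so this element is $\partial$. Since $\tau=\tau^{-1}+h$,

$$\operatorname{cl}(\tau M\tau)=\partial+hv^{-1}M.\tag{3}$$

The identity $(\tau-s)\tau=-s^{-1}(\tau-s)$ gives

$$(\tau-s)(\tau M\tau-\alpha)=-s^{-1}\tau M\tau+M\tau-\alpha\tau+s\alpha .$$

By (3), (R0) and $c^2=s^2\alpha$, the closure of the right side is

$$s^{-2}v^{-1}M-s^{-1}\partial-\alpha v^{-1}+s\alpha\delta=s^{-2}v^{-1}(M-\beta).$$

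Closing the second strand in (R2) therefore gives (R1). The last assertion follows because $\alpha\beta$ is a unit. ∎

**Proposition 4.** *Each $\phi_n$ factors through $\mathcal A$.*

*Proof.* Slide $e$ along the $n$ vertical strands to the level of $U$. It suffices to check the relations inside the cylinder $(D\cup C)\times J$.

Define the Jucys–Murphy elements by $L_1=1$ and $L_{i+1}=\tau_iL_i\tau_i$. The braid $M$ encircles the $n$ strands and the base string, and unlinking it from the base string contributes $c^2$. Thus

$$\tau\mapsto\tau_{n+1},\qquad M\mapsto c^2L_{n+1},\qquad\tau M\tau\mapsto c^2L_{n+2},\qquad\partial\mapsto c^2\operatorname{cl}(L_{n+1}).$$

The calculation that proves (3) also gives $\operatorname{cl}(L_{i+1})=\operatorname{cl}(L_i)+hv^{-1}L_i$. Since $\operatorname{cl}(L_1)=\delta$ and $L_ie=s^{2i-2}e$ for $i\le n$,

$$\operatorname{cl}(L_{n+1})\,e=\big(\delta+s^{-1}v^{-1}(s^{2n}-1)\big)e .$$

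This proves (R0) with $\beta=c^2s^{2n}$.

For (R2) we must show that

$$(\tau_{n+1}-s)(L_{n+2}-s^{-2})(L_{n+1}-s^{-2})\,e=0$$

in the semisimple algebra $H_{n+2}\otimes K$. We check this on the seminormal basis of each irreducible module, which is indexed by standard tableaux. The element $L_i$ acts on a tableau by $s^{2(b-a)}$ if $i$ lies in row $a$ and column $b$.

The idempotent $e$ fixes a tableau whose first row contains $1,\dots,n$, and kills all others. If such a tableau has a second row, that row starts with $n+1$ or $n+2$. The corresponding factor $L_i-s^{-2}$ then kills it. If it has only one row, $\tau_{n+1}-s$ kills it. ∎

## 4. Every link is a polynomial in the $W_{\mathbf x}$

### 4.1 A filtration with finitely generated pieces

Let $\Gamma\subset\Sigma$ be the union of the horizontal and vertical circles through $o=(\frac12,\frac12)$. Cutting $\Sigma$ along $\Gamma$ gives the annulus $Q=[-\frac12,\frac12]^2\setminus D$.

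We use link diagrams that avoid $o$, are transverse to $\Gamma$, and have no crossing on $\Gamma$. The *weight* of a diagram is its number of intersection points with $\Gamma$. Winding around the hole costs no weight.

Let $F_d\subset\mathcal A$ be the $R$-span of the diagrams of weight at most $d$, and put $F_{-1}=0$. Then $\mathcal A=\bigcup_dF_d$ and $F_dF_{d'}\subset F_{d+d'}$. Writing $\|(a,b)\|=|a|+|b|$, we have $W_{\mathbf x}\in F_{\|\mathbf x\|}$.

**Lemma 5.** *We have $F_0=R\cdot1$, and each $F_d$ is a finitely generated $R$-module.*

*Proof.* A diagram of weight at most $d$ cuts open to a tangle diagram in $Q$ with at most $2d$ endpoints, all on the outer boundary. Up to isotopy there are finitely many configurations of oriented endpoints. Fix one.

Order the components of the tangle. On each closed component, choose as starting point a point at maximal distance from $0$. After a small perturbation, this point is not a crossing. Call the diagram *ascending* if, when the components are traversed in order, each crossing is first met as an undercrossing.

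Switching a crossing changes a diagram by a multiple of one with fewer crossings and the same endpoints. By induction on the number of crossings, ascending diagrams span.

The components of an ascending diagram can be placed in disjoint horizontal slabs, apart from vertical segments at the outer boundary leading to the endpoints. Each arc rises monotonically through its slab. Up to isotopy and framing, it is therefore determined by its endpoints and its homotopy class in $Q$. So it is a fixed reference arc with some power $M^j$ inserted.

The starting point of a closed component can be moved radially to the outer boundary without meeting that component. The same reasoning then shows that the component is, up to framing, the closure of some $M^j$.

Lemma 3 applies in each slab separately, and reduces all exponents to $0$ or $1$. Closed components become scalars, by (R0) and the relation for a trivial circle. For the arcs there remain finitely many choices of pairing of endpoints, order and exponents. If $d=0$, there are no arcs. ∎

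### 4.2 A calculus of words

Put $\bar R=R/(s-1)$ and

$$G_d=F_d\big/\big(F_{d-1}+(s-1)F_d\big),\qquad G=\bigoplus_{d\ge0}G_d .$$

Smoothing a crossing preserves weight, and $h\equiv0$ and $v\equiv1$ modulo $s-1$. So the class in $G_d$ of a diagram of weight $d$ is unaffected by crossing changes and framing changes. It is therefore invariant under homotopies that avoid $o$ and remain transverse to $\Gamma$. In particular, $G$ is a commutative graded $\bar R$-algebra, and the class of a diagram is the product of the classes of its components.

Choose a base point in $C$, and paths in $Q$ from it to the midpoints of the four sides. These give loops $x$ and $y$ of classes $(1,0)$ and $(0,1)$, each meeting $\Gamma$ once. Let $m$ be the loop around the hole traced by $M$.

A *word* is a finite sequence of the letters $x^{\pm1},y^{\pm1},m^{\pm1}$. We cancel adjacent letters $m$ and $m^{-1}$, but make no other cancellations. The weight $|w|$ of a word $w$ is its number of letters $x^{\pm1},y^{\pm1}$.

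A word describes a closed curve, and so defines a class $[w]\in G_{|w|}$. Every knot diagram has the class of some word, because arcs in $Q$ joining two given sides differ, up to homotopy, by powers of $m$. Hence the $[w]$ generate $G$.

Extend $[\,\cdot\,]$ linearly, and put

$$p=m-\alpha,\qquad\langle w\rangle=[pw].$$

**Lemma 6.** *The following hold for all words $w,w'$.*

(a) $[ww']=[w'w]$.

(b) $[w\,aa^{-1}w']=0$ for $a\in\{x^{\pm1},y^{\pm1}\}$.

(c) For $a=x^{\pm1}$ and $b=y^{\pm1}$, there are integers $i,j,k,l$, independent of $w$ and $w'$, such that
$$[w\,b\,m^la\,w']=[w\,m^ia\,m^jb\,m^kw'].$$

(d) $\langle mw\rangle=\langle wm\rangle=\beta\langle w\rangle$.

(e) $\langle wpw'\rangle=\langle w\rangle\langle w'\rangle$.

*Proof.* (a) The two words describe the same closed curve.

(b) Retracting the path $aa^{-1}$ lowers the weight by two.

(c) Between the letters $b$ and $a$, the curve runs in $Q$ from a horizontal side to a vertical side. Choose $l$ so that this arc is homotopic to a short arc across their common corner. Push the short arc across $o$. This is an isotopy in $\Sigma$, and the new diagram has the same weight. It meets the two circles of $\Gamma$ in the opposite order and in the same directions as before.

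(d) This follows from (R1) and (a).

(e) Close the two strands in (R2) outside $U$ by arcs with words $w$ and $w'$. The commuting braids $M$ and $\tau M\tau$ insert $m$ on the first and second strand respectively. So the closure of $(\tau M\tau-\alpha)(M-\alpha)$ has class $[pw][pw']$. The additional crossing $\tau$ joins the two components and gives $[pwpw']$. Since $s=1$ in $\bar R$, relation (R2) says that these two classes are equal. ∎

**Proposition 7.** *The classes $\overline W_{\mathbf x}\in G_{\|\mathbf x\|}$ generate $G$ as an $\bar R$-algebra.*

*Proof.* By Lemma 5, $G_0=\bar R\cdot1$. Fix $d\ge1$, and let

$$N=\sum_{0<i<d}G_iG_{d-i},\qquad N'=N+\sum_{|w|=d}\bar R\,\langle w\rangle .$$

By induction on $d$, it suffices to show that the $\overline W_{\mathbf x}$ with $\|\mathbf x\|=d$ span $G_d/N$.

*Step 1: inserting $m$.* Let $|w|+|w'|=d$. If $w$ or $w'$ has weight zero, then $\langle wmw'\rangle=\beta\langle ww'\rangle$ by Lemma 6(d). Otherwise, by (e),

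$$\langle wmw'\rangle=\alpha\langle ww'\rangle+\langle w\rangle\langle w'\rangle\equiv\alpha\langle ww'\rangle\pmod N .$$

In all cases, by (a),

$$[wmw']=\alpha[ww']+\langle w'w\rangle\equiv\alpha[ww']\pmod{N'} .$$

Let $f$ be either of the following functions on words of weight $d$:

$$w\mapsto\langle w\rangle\in G_d/N,\qquad\qquad w\mapsto[w]\in G_d/N' .$$

We have shown that inserting or deleting $m^{\pm1}$ multiplies $f$ by a unit.

*Step 2: sorting letters.* By Step 1 and (c), moving a letter $x^{\pm1}$ past a letter $y^{\pm1}$ also multiplies $f$ by a unit. Up to a unit, we may therefore delete all letters $m^{\pm1}$ and move all letters $x^{\pm1}$ to the left.

If a word contains both $x$ and $x^{-1}$, or both $y$ and $y^{-1}$, then its sorted form contains an adjacent inverse pair. By (b), $f$ vanishes on it. Any other word has a homology class $\mathbf x$ with $\|\mathbf x\|=d$, and $\mathbf x$ determines its sorted form.

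Choose any one word $w_{\mathbf x}$ of weight $d$ in each such class. Then the $\langle w_{\mathbf x}\rangle$ span $N'/N$, and the $[w_{\mathbf x}]$ span $G_d/N'$. So together they span $G_d/N$.

*Step 3: sliding around the torus.* Write $\mathbf x=g\mathbf x_0$. Take the straight circle of class $\mathbf x_0$ through the centre of $D$, perturbed slightly to avoid $o$. We may shrink $D$, which does not affect weights, so that this circle meets $D$ in a single diameter.

Detouring around $D$ on either side gives two simple closed curves of weight $d/g$. Their words can be written as $z$ and $mz$. The two curves are isotopic in $\Sigma$: when pushed apart, they bound an annulus that does not contain $D$.

We can thus compute $W_{\mathbf x}$ in a thin neighbourhood of either curve. Each of the $g$ knots in (1) runs $g$ times around the annulus, and the prefactor reduces to $1/g$. Hence

$$\overline W_{\mathbf x}=[z^g]=[(mz)^g].$$

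Expand each of the $g$ displayed letters $m$ as $\alpha+p$. Terms with at least two factors $p$ lie in $N$, by (a) and (e), because $|z|>0$. Therefore

$$(1-\alpha^g)\,\overline W_{\mathbf x}\equiv g\,\alpha^{g-1}\langle z^g\rangle\pmod N .$$

Take $w_{\mathbf x}=z^g$. Since $g\alpha^{g-1}$ is a unit, both $[w_{\mathbf x}]$ and $\langle w_{\mathbf x}\rangle$ are multiples of $\overline W_{\mathbf x}$ modulo $N$. Step 2 now completes the proof. ∎

**Corollary 8.** *For any total order, the ordered monomials in the $W_{\mathbf x}$ span $\mathcal A$ over $R$.*

*Proof.* Let $B_d\subset F_d$ be the span of the ordered monomials with $\sum_i\|\mathbf x_i\|\le d$. Since $G$ is commutative, Proposition 7 gives

$$F_d=B_d+F_{d-1}+(s-1)F_d .$$

By induction, $F_{d-1}=B_{d-1}\subset B_d$, so $F_d/B_d=(s-1)(F_d/B_d)$. This module is finitely generated by Lemma 5, and $s-1$ lies in the Jacobson radical of $R$. Nakayama's lemma gives $F_d=B_d$. ∎

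## 5. Separation in large rank

**Proposition 9.** *For any total order, the ordered monomials in the $P^n_{\mathbf x}$ with at most $n$ factors are linearly independent over $K$.*

*Proof.* Let $\mathcal O=\Bbbk[s]_{(s-1)}$. By (F2), the DAHA over $\mathcal O$ is a free $\mathcal O$-module. It contains $e$. By the defining relations, its reduction modulo $s-1$ is

$$\mathbb T^{\otimes n}\rtimes S_n,\qquad\mathbb T=\Bbbk\langle X^{\pm1},Y^{\pm1}\rangle/(YX-qXY).$$

The algebra $\mathbb T$ has basis $Z_{(a,b)}=X^aY^b$. Put

$$\pi_{\mathbf x}=\sum_{i=1}^n1^{\otimes(i-1)}\otimes Z_{\mathbf x}\otimes1^{\otimes(n-i)} .$$

The automorphisms $\rho_1^{\pm1}$ and $\rho_2^{\pm1}$ preserve the $\mathcal O$-form. Modulo $s-1$, they act in the same way on each tensor factor, sending $Z_{\mathbf x}$ to a nonzero multiple of $Z_{\gamma\mathbf x}$ for the corresponding $\gamma\in SL_2(\mathbb Z)$. So $P^n_{\mathbf x}$ lies in the $\mathcal O$-form and reduces to a nonzero multiple of $\pi_{\mathbf x}e$.

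It suffices to prove independence over $\mathbb C(c,s)$, the fraction field of $\mathcal O$. Suppose there is a nontrivial relation. Scale it so that its coefficients lie in $\mathcal O$ and are not all divisible by $s-1$, and reduce it. The $\pi_{\mathbf x}$ commute with $e$, and $\xi\mapsto\xi e$ is injective on $\mathbb T^{\otimes n}$. We obtain a nontrivial relation among ordered monomials in the $\pi_{\mathbf x}$.

Choose a monomial $\pi_{\mathbf x_1}\cdots\pi_{\mathbf x_r}$ occurring in this relation with $r$ maximal. Since $r\le n$, we can consider the basis tensor

$$Z_{\mathbf x_1}\otimes\cdots\otimes Z_{\mathbf x_r}\otimes1^{\otimes(n-r)} .$$

It is nontrivial in $r$ positions, so it does not occur in a product of fewer than $r$ factors. It occurs in a product of exactly $r$ factors only when these are placed in distinct positions, and their indices must then form the multiset $\{\mathbf x_1,\dots,\mathbf x_r\}$.

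This tensor therefore occurs in just one monomial of the relation, where its coefficient is a positive integer. This is a contradiction. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* Let

$$\Pi=\prod_{n\ge2}\big(e\ddot H_ne\otimes K\big),$$

with $R'$ acting on the $n$-th factor through $\operatorname{ev}_n$. Proposition 4 and (F3) give $R'$-algebra homomorphisms

$$\Phi=(\phi_n):\mathcal A\otimes_RR'\to\Pi,\qquad\Psi=(\psi_n):\mathcal E\otimes R'\to\Pi .$$

By (2), we may define $\omega_{\mathbf x}=\Phi(W_{\mathbf x})=\Psi(\{g(\mathbf x)\}u_{\mathbf x})$.

The ordered monomials in the $\omega_{\mathbf x}$ are linearly independent over $R'$. Indeed, take a relation whose monomials have at most $r$ factors. By (F5) and Proposition 9, each coefficient is killed by $\operatorname{ev}_n$ for every $n\ge\max(r,2)$. By §2.1, each coefficient is zero.

It follows that the ordered monomials in the $W_{\mathbf x}$ are linearly independent over $R$. With Corollary 8, this proves part 1.

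For part 2, use the order in (F1). By Corollary 8 and (F1), each of $\Phi$ and $\Psi$ sends a spanning family to the same linearly independent family. So both are injective and they have the same image. The required isomorphism is $\Psi^{-1}\Phi$.

This isomorphism is graded, because $W_{\mathbf x}$ and $u_{\mathbf x}$ both have degree $\mathbf x$. Diffeomorphisms of $\Sigma$ that fix $C$ pointwise preserve (R0) and (R2). They send $W_{\mathbf x}$ to $W_{\gamma\mathbf x}$, where $\gamma\in SL_2(\mathbb Z)$ is the induced map on homology. Since the $W_{\mathbf x}$ generate $\mathcal A$, this action factors through $SL_2(\mathbb Z)$ and corresponds to $u_{\mathbf x}\mapsto u_{\gamma\mathbf x}$. ∎

*Proof of Theorem 1.* Extend scalars in Theorem 2(2) along $\operatorname{ev}_0:R'\to K$, which sends $\beta$ to $c^2$. Relation (R0) becomes $\partial=\sigma\delta$. By right exactness of the tensor product, $\mathcal A\otimes_RK$ is the quotient of $\mathrm{Sk}_K(\Sigma)$ by the two stated relations. By Theorem 2, it is isomorphic to $\mathcal E\otimes K$. ∎

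**Remarks.**

1. The surjection in the conjecture is not unique. The specializations $\operatorname{ev}_n$ give infinitely many, which agree on every $W_{\mathbf x}$ and differ on $\partial$. For $n\geq2$, the $n$-th one is a lift of $\phi_n$ through $\psi_n$.
2. The variable $v$ need not be adjoined to $\mathcal E$. For any integer $k$, the substitution $v\mapsto s^k$, $\beta\mapsto c^2$ extends to $R'\to\mathbb C(c,s)$ as in §2.1, and gives Theorem 1 over that field.
3. As in the conjecture, $\sigma$ and $\bar\sigma$ are generic and $\mathcal E$ has no central extension.
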